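\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\bf n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fp}{\hfill $\Box$\medskip}

\title[Nikishin systems without moment conditions]{Nikishin systems without moment conditions. Perfectness and a Stieltjes theorem for arbitrary multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
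U. Fidalgo and G. L\'opez Lagomasino proved that Nikishin systems with unbounded or touching supports are perfect when the $k$-th generating measure has $2^k+1$ finite moments. We show that the existence of the Cauchy transforms is enough. We then extend Stieltjes' theorem to type II Hermite-Pad\'e approximants along arbitrary sequences of multi-indices. If the moment problem of the first measure is determinate, the $j$-th approximant converges whenever $n_j\to\infty$. If, in addition, consecutive supports do not touch, all the approximants converge as $|\n|\to\infty$. Determinacy is necessary, and the last statement is false for touching supports.
\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 30E10, 42C05; Secondary: 41A21.

\section{Introduction}

Fidalgo and L\'opez Lagomasino proved in \cite{FL1} that Nikishin systems are perfect when the supports are bounded and consecutive ones are disjoint. In \cite{FL2} they admitted unbounded and touching supports, at the cost of a number of moments that grows exponentially along the system. They deduced a Stieltjes theorem for multi-indices at bounded distance from the diagonal. Here the restriction on the moments is removed from the first result, and the restriction on the multi-indices from the second. The history of the subject can be found in \cite{FL1}.

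\subsection{Perfect systems}
Let $f_0,\ldots,f_m$ be formal power series in $1/z$, let $\n=(n_0,\ldots,n_m)\in\Z_+^{m+1}$, and put $|\n|=n_0+\cdots+n_m$. The type II Hermite-Pad\'e problem asks for polynomials $Q_\n\not\equiv0$ and $P_{\n,j}$ with
\[ \deg Q_\n\le|\n|,\qquad Q_\n f_j-P_{\n,j}=O(z^{-n_j-1}),\qquad j=0,\ldots,m. \]
The type I problem asks for polynomials $a_{\n,j}$, not all zero, with $\deg a_{\n,j}\le n_j-1$, such that $\sum a_{\n,j}f_j$ is a polynomial plus $O(z^{-|\n|})$. A multi-index is {\bf normal} if these bounds on the degrees are attained by every solution. Following Mahler \cite{Mah}, the system is {\bf perfect} if every multi-index is normal.

\subsection{Nikishin systems}
We write $\wh s(z)=\int(z-x)^{-1}ds(x)$ for the Cauchy transform of a measure $s$. The systems introduced by Nikishin \cite{Nik} will be understood in the following wide sense.

\begin{defi}\label{def:N}
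Let $\sigma_0,\ldots,\sigma_m$ be Borel measures on $\R$, each of constant sign and with infinite support. Let $\Delta_j$ be the convex hull of $\supp\sigma_j$. Suppose that $\Delta_j\cap\Delta_{j+1}$ has at most one point and that
\begin{equation}\label{exist}
\int\frac{d|\sigma_j|(x_j)\cdots d|\sigma_k|(x_k)}{(1+|x_j|)\,|x_j-x_{j+1}|\cdots|x_{k-1}-x_k|}<\infty,\qquad j\le k.
\end{equation}
Put $\wh s_{k+1,k}\equiv1$ and $ds_{j,k}=\wh s_{j+1,k}\,d\sigma_j$ for $j\le k$, and abbreviate $s_k=s_{0,k}$. Then $(s_0,\ldots,s_m)=\mathcal N(\sigma_0,\ldots,\sigma_m)$ is the Nikishin system generated by these measures. We call it {\bf regular} if the $\Delta_j$ are bounded and consecutive ones are disjoint.
\end{defi}

The system $\mathcal N(\sigma_1,\ldots,\sigma_m)$ is defined in the same way. Condition (\ref{exist}) says only that the integrals which define the functions $\wh s_{j,k}$ converge absolutely. In contrast with \cite{FL2}, the measures may be infinite, and a point of contact may carry mass for one of the two measures. For instance, $d\sigma_1=|x|^{-\alpha}dx$ on $(-\infty,0]$, with $0<\alpha<1$, is allowed; its transform is a multiple of $z^{-\alpha}$.

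Real functions $u_0,\ldots,u_m$ form an {\bf AT-system} on an interval if, for every $\n$, each combination $\sum p_ku_k$ with real polynomials $p_k$, not all zero and of degrees $\deg p_k\le n_k-1$, has at most $|\n|-1$ zeros there.

\subsection{Mixed type Nikishin systems}
Take two systems $\mathcal N(\sigma_0,\sigma_1^i,\ldots,\sigma^i_{m_i})$, $i=1,2$, with the same first measure. We call them {\bf compatible} if all the measures $\wh s^{\,2}_{1,j}\wh s^{\,1}_{1,k}\,d\sigma_0$, $0\le j\le m_2$, $0\le k\le m_1$, have finite moments. Without this condition their transforms have no expansion at $\infty$.

Let $\n=(\n_1;\n_2)\in\Z_+^{m_1+1}\times\Z_+^{m_2+1}$ with $|\n_1|=|\n_2|+1$. A mixed type vector polynomial is a non-zero real vector $(a_{\n,0},\ldots,a_{\n,m_1})$, with $\deg a_{\n,k}\le n_{1,k}-1$, whose form $\mathcal A_\n=\sum_k a_{\n,k}\wh s^{\,1}_{1,k}$ satisfies
\begin{equation}\label{orto}
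\int x^\nu\,\wh s^{\,2}_{1,j}(x)\mathcal A_\n(x)\,d\sigma_0(x)=0,\qquad 0\le\nu<n_{2,j},\quad 0\le j\le m_2.
\end{equation}
These are the Hermite-Pad\'e conditions of \cite[Section 1.3]{FL2}, written out coefficient by coefficient. The case $m_2=0$ is type I. The case $m_1=0$ is type II, and then $\mathcal A_\n=Q_{\n_2}$.

\subsection{Statement of the main results}
Zeros are counted with multiplicity.

\begin{teo}\label{teo:AT}
Let $\mathcal N(\sigma_1,\ldots,\sigma_m)$ be any Nikishin system and let $\n\in\Z_+^{m+1}$. If $p_0,\ldots,p_m$ are real polynomials, not all zero, with $\deg p_k\le n_k-1$, then $p_0+\sum_{k=1}^mp_k\wh s_{1,k}$ has at most $|\n|-1$ zeros in $\C\setminus\Delta_1$. In particular, $(1,\wh s_{1,1},\ldots,\wh s_{1,m})$ is an AT-system on every interval disjoint from $\Delta_1$.
\end{teo}

\begin{teo}\label{teo:perf}
Every compatible pair of Nikishin systems is mixed type perfect; that is, $\deg a_{\n,k}=n_{1,k}-1$ for all $\n$ and $k$. The vector polynomial is unique up to a constant factor. The form $\mathcal A_\n$ has exactly $|\n_2|$ zeros in $\C\setminus\Delta_1^1$, all simple and interior to $\Delta_0$.
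\end{teo}

Theorems 1.1--1.3 of \cite{FL2} require the first $2^k+1$ moments of the $k$-th measure. For regular systems the two results above are those of \cite{FL1}, and the general case follows from the regular one by a short limit argument. We nevertheless give a new and much shorter proof for regular systems, because it yields the bounds needed for our principal result, which concerns convergence.

A measure with finite moments is {\bf determinate on $\Delta$} if no other measure of constant sign on $\Delta$ has the same moments. This is automatic when $\Delta$ is bounded, and it follows from Carleman's condition. From now on $P_{\n,j}/Q_\n$ are the type II approximants of $(\wh s_0,\ldots,\wh s_m)$, with $Q_\n$ monic.

\begin{teo}\label{teo:St}
For each $m\ge1$ there is an integer $N^*(m)$ with the following property. Let $(s_0,\ldots,s_m)=\mathcal N(\sigma_0,\ldots,\sigma_m)$, where $\sigma_0$ has finite moments and is determinate on $\Delta_0$. Let $\Lambda\subset\Z_+^{m+1}$ be any sequence of distinct multi-indices and fix $j$. Assume one of the following:
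\begin{itemize}
\item[a)] $n_j\ge N^*(m)$ for all but finitely many $\n\in\Lambda$ (for example, $n_j\to\infty$);
\item[b)] $\Delta_k\cap\Delta_{k+1}=\emptyset$ for $k=0,\ldots,m-1$.
\end{itemize}
Then
\[ \lim_{\n\in\Lambda}\frac{P_{\n,j}}{Q_\n}=\wh s_j \]
uniformly on compact subsets of $\C\setminus\Delta_0$.
\end{teo}

\begin{cor}\label{cor:rate}
Suppose that $\Delta_0$ is bounded and that a) or b) holds. Let $\varphi$ map $\overline\C\setminus\Delta_0$ conformally onto $\{|w|>1\}$, with $\varphi(\infty)=\infty$. Then, for every compact set $\mathcal K\subset\overline\C\setminus\Delta_0$,
\[ \limsup_{\n\in\Lambda}\|\wh s_j-P_{\n,j}/Q_\n\|_{\mathcal K}^{1/(|\n|+n_j)}\le\|1/\varphi\|_{\mathcal K}<1. \]
\end{cor}

Thus Markov's theorem holds for every regular Nikishin system along every sequence of multi-indices. Neither determinacy nor the alternative a)--b) can be omitted from Theorem \ref{teo:St}.

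\begin{teo}\label{teo:sharp}
{\rm (i)} If $\sigma_0$ has finite moments but is not determinate on $\Delta_0$, then $P_{\n,0}/Q_\n$ does not converge to $\wh s_0$ along $\n=(n,0,\ldots,0)$.

{\rm (ii)} There is a system $\mathcal N(\sigma_0,\sigma_1)$, with bounded touching supports and no mass at the point of contact, for which $P_{\n,1}/Q_\n$ is unbounded at a non-real point along $\n=(n,0)$.
\end{teo}

Convergence was proved by Nikishin \cite{Nik} for two measures and $\n=(n,n)$. Bustamante and L\'opez Lagomasino \cite{BL} treated decreasing multi-indices at bounded distance from the diagonal. For regular systems, \cite[Corollary 1.1]{FL1} allows $n_j\ge|\n|/(m+1)-c|\n|^\gamma$ with $\gamma<1$. For unbounded or touching supports, \cite[Corollary 1.2]{FL2} requires $n_j\ge|\n|/(m+1)-c$, the moments mentioned above, and a Carleman or boundedness condition (see Remark \ref{rem:ind}). Logarithmic asymptotics along rays, for measures with positive densities, are studied in \cite{GRS}.

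Branquinho, Fidalgo and Foulqui\'e Moreno \cite{BFF} gave another sufficient condition for convergence. As we recall it (we have not checked the text), it admits arbitrary multi-indices, with a bound like that of Corollary \ref{cor:rate}, for bounded intervals that are short compared with the distance between $\Delta_0$ and $\Delta_1$. To our knowledge, Theorem \ref{teo:St} is new already for regular systems.

The proof shows that each error is bounded by the square root of the error of the component with the largest index; see (\ref{compare}). It rests on an $L_p$ estimate for the functions of the second kind, with $p=(k+2)/(k+1)$ at level $k$.

\section{Auxiliary results}

Except where the contrary is stated, the systems in this section are regular. By $\mathcal M(\Delta)$ we denote the finite measures of constant sign with infinite support contained in the compact interval $\Delta$. In the first two lemmas and in the definition of a chain, functions are symmetric with respect to $\R$.

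Let $\rho\in\mathcal M(\Delta)$ and let $f$ be holomorphic near $\Delta$. Let $F$ be holomorphic in $\C\setminus\Delta$, with at most a pole at $\infty$. We write $F\sim f\rho$ if $F-\wh{f\rho}$ is a polynomial. Since $\wh{f\rho}-f\wh\rho$ is holomorphic near $\Delta$, Liouville's theorem gives
\begin{equation}\label{local}
F\sim f\rho\quad\Longleftrightarrow\quad F-f\wh\rho\ \text{ extends holomorphically across }\Delta.
\end{equation}
We begin with the usual counting argument; compare \cite{Nik}, \cite{DS} and \cite[Lemma 2.1]{FL2}.

\begin{lemma}\label{lem:count}
Let $F\sim f\rho$, where $f\not\equiv0$ and $F=O(z^{d-1})$ at $\infty$, $d\in\Z$. Let $w$ be a real polynomial without zeros in $\Delta$, with $\deg w\ge d$, such that $F/w$ is holomorphic in $\C\setminus\Delta$. Then
\[ \frac{F(z)}{w(z)}=\int\frac{f(t)}{w(t)}\frac{d\rho(t)}{z-t},\qquad\int t^\nu\frac{f(t)}{w(t)}\,d\rho(t)=0,\quad0\le\nu<\deg w-d. \]
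Moreover $F\not\equiv0$, and the number of zeros of $F$ in $\C\setminus\Delta$ is at most $d$ plus the number of sign changes of $f$ in $\Delta$.
\end{lemma}

\pf By (\ref{local}), $F/w\sim(f/w)\rho$. Since $F/w=O(z^{d-1-\deg w})$, the polynomial part vanishes, and the expansion at $\infty$ gives the orthogonality relations. They force $f$ to change sign at least $\deg w-d$ times. Finally, $F\equiv0$ would give $f\rho=0$, whereas $f$ has finitely many zeros in $\Delta$. \fp

Let $\rho_k\in\mathcal M(\Delta_k)$, $k=1,\ldots,m$. A {\bf chain} for $(\rho_1,\ldots,\rho_m)$ is a vector $(L_0,\ldots,L_m)$ such that $L_m$ is a polynomial and $L_{k-1}\sim L_k\rho_k$ for $k=1,\ldots,m$. In particular, $L_{k-1}$ is holomorphic in $\C\setminus\Delta_k$. By (\ref{local}), a combination of chains with real polynomial coefficients is a chain.

\begin{lemma}\label{lem:chain}
If a non-zero chain satisfies $L_k=O(z^{d_k-1})$ with all $d_k\ge0$, then $L_0$ has at most $d_0+\cdots+d_m-1$ zeros in $\C\setminus\Delta_1$.
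\end{lemma}

\pf The last non-zero component $L_l$ is a polynomial, so it has at most $d_l-1$ zeros. Apply Lemma \ref{lem:count} to $L_{l-1},\ldots,L_0$ in turn. \fp

Let $S=(S_{j,i})_{j,i=0}^m$ be the upper triangular matrix with $S_{j,i}=\wh s_{j+1,i}$ for $j\le i$. Its diagonal entries equal $1$, and its columns are chains for $(\sigma_1,\ldots,\sigma_m)$. For a constant vector $c$ we have $(Sc)_k=c_k+O(1/z)$. Hence Lemma \ref{lem:chain} already proves Theorem \ref{teo:AT} for regular systems when all $n_k\in\{0,1\}$.

For a set $I\subset\{0,\ldots,m\}$ with $k$ elements, let $D_I$ be the minor of $S$ with rows $0,\ldots,k-1$ and columns $I$. Let $\delta(I)$ be the number of elements of $I$ that are $\ge k$. The next proof uses a partial fraction identity like that of \cite[Lemma 2.9]{FL2}. It also uses Andr\'eief's formula, a familiar tool in questions of normality (see \cite{Koz} and the references there).

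\begin{lemma}\label{lem:minor}
Let $I$ have $k$ elements, $1\le k\le m$. Then $D_I$ extends holomorphically to $\C\setminus\Delta_k$ and has no zeros in $\R\setminus\Delta_k$. Also, $z^{\delta(I)}D_I(z)$ has a finite non-zero limit at $\infty$. Granted Theorem \ref{teo:AT}, the first two assertions hold for every Nikishin system.
\end{lemma}

\pf Let $j<k\le i$ and put $x_j=z\notin\R$. Multiply the integrand of
\[ \wh s_{j+1,i}(z)=\int\frac{d\sigma_{j+1}(x_{j+1})\cdots d\sigma_i(x_i)}{(x_j-x_{j+1})\cdots(x_{i-1}-x_i)} \]
by $1=\sum_{l=j}^{k-1}(x_l-x_{l+1})/(z-x_k)$. This gives
\[ S_{j,i}=\sum_{l=j}^{k-1}S_{j,l}\,G_{l,i},\qquad G_{l,i}(z)=\int\frac{v_l(t)u_i(t)}{z-t}\,d\sigma_k(t). \]
Here $u_i=\wh s_{k+1,i}$ and $v_{k-1}=1$, while $v_{k-2},\ldots,v_0$ are, up to sign, the Cauchy transforms of the reversed system $\mathcal N(\sigma_{k-1},\ldots,\sigma_1)$. For a non-regular system, downward induction on $j$ shows that the multiple integral $G_{j,i}$ converges absolutely, because all the other terms of the identity do. Taking $i=k$, for each $k$, we see in particular that reversed systems satisfy (\ref{exist}).

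Thus the first $k$ rows of $S$ are obtained by multiplying $(\mathrm{Id}\,|\,G)$ on the left by a matrix of determinant $1$. Put $\delta=\delta(I)$. Let $l$ run over the $\delta$ indices below $k$ that are not in $I$, and let $i$ run over the $\delta$ elements of $I$ that are $\ge k$. If $\delta=0$ then $D_I=1$. Otherwise, by Andr\'eief's formula,
\[ D_I(z)=\pm\det(G_{l,i}(z))=\pm\frac1{\delta!}\int\frac{\det(v_l(t_r))\det(u_i(t_r))}{(z-t_1)\cdots(z-t_\delta)}\,d\sigma_k(t_1)\cdots d\sigma_k(t_\delta). \]
Both families $(v_l)$ and $(u_i)$ are Chebyshev systems in the interior of $\Delta_k$, by Theorem \ref{teo:AT} for multi-indices of zeros and ones. So the numerator has constant sign, and it does not vanish at distinct interior points. All the assertions follow. \fp

Reducing a multi-index to a decreasing one by inverting Cauchy transforms is the method of \cite{DS} and \cite[Theorem 1.3]{FL1}. We carry it out by adjacent transpositions, which resemble the reproduction procedure of Mukhin and Varchenko \cite{MV}.

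\begin{lemma}\label{lem:perm}
Let $\lambda$ be a permutation of $\{0,\ldots,m\}$ and put $I_k=\{\lambda(0),\ldots,\lambda(k-1)\}$. There exist measures $\rho_k\in\mathcal M(\Delta_k)$, $1\le k\le m$, and a matrix $M=TS$, where $T$ is lower triangular, holomorphic and invertible in $\C\setminus\R$, such that:
\begin{itemize}
\item[i)] the columns of $M$ are chains for $(\rho_1,\ldots,\rho_m)$;
\item[ii)] $M_{k,\lambda(k)}=1$, and $M_{k,\lambda(l)}=0$ for $l<k$;
\item[iii)] for $l>k$,
\begin{equation}\label{ratio}
M_{k,\lambda(l)}=\pm D_{I_k\cup\{\lambda(l)\}}/D_{I_{k+1}}.
\end{equation}
This function takes no real value in $\C\setminus\R$. At $\infty$ it is $O(z)$, and it is $O(1)$ if $\lambda(l)>\lambda(k)$.
\end{itemize}
Furthermore, no minor $D_I$ vanishes in $\C\setminus\R$.
\end{lemma}

\pf Compare the minors of the first $k+1$ rows of $M$ and of $S$. This shows that ii) and $M=TS$ imply (\ref{ratio}), and also that $D_{I_{k+1}}\ne0$ in $\C\setminus\R$.

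For the identity permutation, $M=S$ satisfies i) and ii). Every permutation is reached from the identity by repeatedly exchanging neighbours $\lambda(k-1)<\lambda(k)$. So assume i) and ii) for $\lambda$, and consider one such exchange.

Put $g=M_{k-1,\lambda(k)}$. By i) and ii), $g\sim\rho_k$. By (\ref{ratio}) and Lemma \ref{lem:minor}, $g$ has no zeros in $\R\setminus\Delta_k$. It is also bounded at $\infty$, because replacing $\lambda(k-1)$ by $\lambda(k)$ does not decrease $\delta$. Hence $g=c+\wh\rho_k$ with $c\in\R$, and $g$ takes no real value in $\C\setminus\R$. The same is then true of $1/g$, which is holomorphic in $\C\setminus\Delta_k$. By the Nevanlinna representation, $1/g=\ell+\wh\tau$, where $\deg\ell\le1$ and $\tau$ has constant sign and support in $\Delta_k$. The support is infinite since $g$ is not rational.

Given a chain $L$, define
\[ L^*_{k-1}=L_{k-1}/g,\qquad L_k^*=L_{k-1}-gL_k, \]
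\[ \rho^*_{k-1}=g\rho_{k-1},\qquad\rho_k^*=\tau,\qquad\rho^*_{k+1}=-g\rho_{k+1}. \]
The other functions and measures are unchanged, and $\rho^*_0$, $\rho^*_{m+1}$ are omitted. The new measures have constant sign. We check that $L^*$ is a chain for them.
\begin{itemize}
\item By (\ref{local}), $L_k^*$ extends across $\Delta_k$. So it is holomorphic in $\C\setminus\Delta_{k+1}$, and it is a polynomial if $k=m$.
\item The measure $L^*_{k-1}\rho^*_{k-1}$ equals $L_{k-1}\rho_{k-1}$.
\item The function $L^*_{k-1}-L^*_k/g=L_k$ is holomorphic near $\Delta_k$. Hence $L^*_{k-1}\sim L^*_k\tau$.
\item Near $\Delta_{k+1}$ both $L_{k-1}$ and $g$ are holomorphic. Hence $L_k^*\sim-gL_{k+1}\rho_{k+1}$.
\end{itemize}
Apply this operation to the columns of $M$. It is left multiplication by an invertible lower triangular matrix. In rows $k-1,k$, column $\lambda(k)$ changes from $(g,1)$ to $(1,0)$, and column $\lambda(k-1)$ changes from $(1,0)$ to $(1/g,1)$. Thus i) and ii) hold for the new permutation, and hence for all permutations.

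Finally, the ratio (\ref{ratio}) is $\pm g$ if $\lambda(l)>\lambda(k)$, and $\pm1/g$ otherwise, where $g$ is the function arising in an exchange for a suitable permutation. This proves iii). \fp

If $j\notin I_k$, then $M_{k-1,j}\sim M_{k,j}\rho_k$. By iii) and the Nevanlinna representation,
\begin{equation}\label{mass}
\int\frac{|M_{k,j}(t)|}{1+t^2}\,d|\rho_k|(t)\le|M_{k-1,j}(\ii)|,\qquad1\le k\le m.
\end{equation}
For $j=\lambda(k)$ this is a bound on $\rho_k$ itself.

To a multi-index $\n$ we attach the permutation $\lambda$ for which the numbers $d_k=n_{\lambda(k)}$ are non-increasing, with ties listed in increasing order of the index. We put $N_k=d_k+\cdots+d_m$ and $N_{m+1}=0$. By ii) and iii), $M_{k,j}=O(z^{d_k-n_j})$ for all $k$ and $j$. Therefore, for a vector $p=(p_0,\ldots,p_m)^t$ of real polynomials with $\deg p_j\le n_j-1$, the chain $L=Mp$ satisfies
\begin{equation}\label{growth}
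L_k=O(z^{d_k-1}),\qquad L_0=\frac1{\wh s_{1,\lambda(0)}}\sum_{j=0}^mp_j\wh s_{1,j}.
\end{equation}

The next lemma will take us from regular systems to general ones.

\begin{lemma}\label{lem:trunc}
For every Nikishin system there are regular systems with $\Delta_k^{(r)}\subset\Delta_k$ such that $\wh s^{\,(r)}_{j,k}\to\wh s_{j,k}$ locally uniformly in $\C\setminus\Delta_j$ as $r\to\infty$. Moreover, the moments and absolute moments of $s^{(r)}_{j,k}$ converge to those of $s_{j,k}$ whenever the latter are finite.
\end{lemma}

\pf By (\ref{exist}), a common point of $\Delta_k$ and $\Delta_{k+1}$ is not a mass point of both measures. Remove its open $1/r$-neighbourhood from one of the two intervals, chosen so that the corresponding measure has no mass at the point. Then intersect all the intervals with $[-r,r]$. The restrictions of the $\sigma_k$ to the resulting intervals have the stated limits, by dominated convergence.

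To make the supports infinite, add to each restriction a multiple of Lebesgue measure on its interval, of the same sign. Take the multiples so small that no $s^{(r)}_{j,k}$ changes by more than $e^{-r}$ in total variation. \fp

We turn to type II approximation for a regular system $\mathcal N(\sigma_0,\ldots,\sigma_m)$. Fix $\n$, its permutation $\lambda$, and the objects given by Lemma \ref{lem:perm} for $(\sigma_1,\ldots,\sigma_m)$. Put $\rho_0=s_{\lambda(0)}$ and
\[ \Psi_0=Q_\n,\qquad\Psi_{k+1}=\wh{\Psi_k\rho_k},\qquad E_{k,j}(z)=\int\frac{M_{k,j}(t)\Psi_k(t)}{z-t}\,d\rho_k(t),\qquad0\le k\le m, \]
with $E_{m+1,j}=0$. For decreasing multi-indices, the $\Psi_k$ and the description of their zeros go back to \cite{GRS}.

\begin{lemma}\label{lem:second}
For $0\le k\le m+1$, the function $\Psi_k$ has exactly $N_k$ zeros in $\C\setminus\Delta_{k-1}$, where $\Delta_{-1}=\emptyset$. They are simple and lie in $\Delta_k$. Let $W_k$ be a real polynomial with these zeros. For $k\le m$, the measure $\Psi_k\rho_k/W_{k+1}$ is orthogonal to the polynomials of degree $<N_k$, and
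\begin{equation}\label{insert}
\frac{q(z)\Psi_{k+1}(z)}{W_{k+1}(z)}=\int\frac{q(t)\Psi_k(t)}{W_{k+1}(t)}\frac{d\rho_k(t)}{z-t},\qquad\deg q\le N_k.
\end{equation}
Moreover, for $0\le k\le m+1$,
\begin{equation}\label{remainder}
Q_\n\wh s_j-P_{\n,j}=\sum_{i=0}^{k-1}(-1)^iM_{i,j}\Psi_{i+1}+(-1)^kE_{k,j}.
\end{equation}
\end{lemma}

\pf A chain is determined by the polynomial parts $\pi_k$ of its components, and these are arbitrary. The bounds $L_k=O(z^{d_k-1})$ mean that $\deg\pi_k<d_k$. The chains which satisfy them therefore form a space of dimension $|\n|$. By (\ref{growth}) and the invertibility of $M$, they are exactly the chains $Mp$ with $\deg p_j<n_j$. Hence $\int Q_\n L_0\,d\rho_0=0$ for all of them.

Choose $\pi_k=t^\nu$, $\nu<d_k$, and let the other polynomial parts be zero. Fubini's theorem gives $\int t^\nu\Psi_k\,d\rho_k=0$. Thus $\Psi_{k+1}=O(z^{-d_k-1})$.

Let $Z_k$ be the number of zeros of $\Psi_k$ in $\C\setminus\Delta_{k-1}$. By Lemma \ref{lem:count}, $\Psi_k$ changes sign in $\Delta_k$ at least $Z_{k+1}+d_k$ times, so $Z_k\ge Z_{k+1}+d_k$. Since $Z_0\le|\n|$, all these inequalities are equalities. This proves the assertion on the zeros. Lemma \ref{lem:count} with $w=W_{k+1}$ gives the orthogonality, and (\ref{insert}) follows from it.

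For (\ref{remainder}), note that $Q_\n\wh s_j-P_{\n,j}=E_{0,j}$. Write $M_{k,j}=\pi+\wh{M_{k+1,j}\rho_{k+1}}$, the last term being absent if $k=m$. Here $\deg\pi\le1$, and $\pi$ is constant unless $d_k\ge1$. In both cases $(\pi(t)-\pi(z))/(z-t)$ integrates to zero against $\Psi_k\rho_k$. Fubini's theorem now gives
\[ E_{k,j}(z)-M_{k,j}(z)\Psi_{k+1}(z)=\int\frac{M_{k,j}(t)-M_{k,j}(z)}{z-t}\Psi_k(t)\,d\rho_k(t)=-E_{k+1,j}(z), \]
and we iterate. \fp

For non-real $z$ put $y=\min\{1,|\im z|\}$ and $\kappa=\kappa(z)=(1+|z|)^2/y$.

\begin{lemma}\label{lem:elem}
{\rm a)} If $g$ maps the upper half plane holomorphically into an open half plane whose boundary contains $0$, then $\kappa^{-1}\le|g(z)/g(\ii)|\le\kappa$.

{\rm b)} Let $t\in\R$, $0<\varepsilon\le1$ and $B>0$. Let $U$ be continuous, with $\log U$ subharmonic, near the disc $|z-t|\le\varepsilon$. If $U\le Ky^{-B}$ at the non-real points of its boundary, then $U\le K(3/\varepsilon)^B$ for $|z-t|\le\varepsilon/2$.
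\end{lemma}

\pf By the Schwarz-Pick lemma, $|\log|g(z)/g(\ii)||$ is at most the hyperbolic distance from $z$ to $\ii$, which is at most $\log\kappa$. For b), apply the maximum principle to $U(z)|(z-t)^2-\varepsilon^2|^B$. On the boundary, $|(z-t)^2-\varepsilon^2|=2\varepsilon y$. \fp

The measure $\omega_k=W_k\Psi_k\rho_k/W_{k+1}$ has constant sign. We take $W_0=Q_\n$ and normalize $W_1,\ldots,W_{m+1}$ successively so that $d\omega_k/(1+t^2)$ is a probability measure. By (\ref{insert}) with $q=W_k$,
\begin{equation}\label{lower}
\left|\frac{W_k\Psi_{k+1}}{W_{k+1}}\right|(z)=|\wh\omega_k(z)|\ge|\im\wh\omega_k(z)|\ge\frac1{\kappa(z)}.
\end{equation}
Define
\[ X_k=|W_k|^{1/(k+1)},\qquad U_k=|\Psi_k|/X_k. \]
Then $U_0=1$. Since $U_k=|\Psi_k/W_k|\,|W_k|^{k/(k+1)}$, the function $U_k$ is continuous and $\log U_k$ is subharmonic in $\C\setminus\Delta_{k-1}$.

Fix a point $a_k$ between $\Delta_k$ and $\Delta_{k+1}$, end points allowed, for $0\le k<m$. In the next lemma $C$ denotes constants that depend only on $m$, on the exponents, on the $a_k$, and on upper bounds for the numbers $|M_{k,j}(\ii)|$ and for the absolute moments of $\rho_0$. They depend neither on $\n$ nor on the distances between the intervals.

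\begin{lemma}\label{lem:main}
There are integers $B_k$ and $N^*(k,A)$, for $0\le k\le m$ and $A\ge0$, depending only on $m$ and the indicated arguments, such that
\[ U_{k+1}(z)\le Cy^{-B_k}(1+|z|)^{-A},\qquad z\in\C\setminus\R, \]
whenever $N_k\ge N^*(k,A)$.
\end{lemma}

\pf We use induction on $k$, with $B_{-1}=0$. By symmetry we may assume that $\im z>0$. Put $p=(k+2)/(k+1)$, $W=W_{k+1}$, and $\vartheta(t)=\prod_{l<m}(t-a_l)$.

{\bf First step.} Let $U$ be continuous, with $\log U$ subharmonic, off $\Delta_{k-1}$ or off $\Delta_{k+1}$. Suppose that $U\le Ky^{-B}(1+|z|)^s$ off $\R$, where $B>0$. Then
\begin{equation}\label{real}
|\vartheta(t)|^BU(t)\le CK(1+|t|)^{s+mB},\qquad t\in\Delta_k.
\end{equation}
This is trivial if $\vartheta(t)=0$. Otherwise apply Lemma \ref{lem:elem} b) with
\[ \varepsilon=\tfrac12\min\{1,|t-a_0|,\ldots,|t-a_{m-1}|\}\ge C^{-1}|\vartheta(t)|(1+|t|)^{-m}. \]
Consequently, for every $A'\ge0$,
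\begin{equation}\label{hyp}
\int|\vartheta(t)|^{B_{k-1}}(1+|t|)^{A'}U_k(t)\,d|\rho_k|(t)\le C.
\end{equation}
For $k=0$ this is the bound on the moments of $\rho_0$. For $k\ge1$ it follows from the induction hypothesis, (\ref{real}) and (\ref{mass}), provided that $N_{k-1}\ge N^*(k-1,A'+mB_{k-1}+2)$.

{\bf Second step.} Let $\deg q\le N_k$. The right side of (\ref{insert}) is the mean of $q(t)(1+t^2)/(W_k(t)(z-t))$ with respect to $d\omega_k/(1+t^2)$. Apply Jensen's inequality with exponent $p$. Off the zeros of $W_k$ we have $|W_k|^{-p}\,d\omega_k=U_k\,d|\rho_k|/|W|$, and also $U_{k+1}^p=|W|\,|\Psi_{k+1}/W|^p$. Since $p\le2$, we obtain
\begin{equation}\label{key}
U_{k+1}(z)^p\le\frac{|W(z)|}{|q(z)|^p}\int\frac{|q(t)|^p}{|W(t)|}\,\frac{1+t^2}{|z-t|^p}\,U_k(t)\,d|\rho_k|(t).
\end{equation}

{\bf Third step.} We construct a polynomial $q_0$ such that $|q_0|^p$ imitates $|W|$. Let $\xi_1<\xi_2<\cdots$ be the zeros of $W$. Let $q_0$ be the monic polynomial whose zeros are the $\xi_l$ with $l$ not divisible by $k+2$. As $N_{k+1}\le N_k$,
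\[ \deg q_0\le N_k-\lfloor N_k/(k+2)\rfloor. \]
The angles $\theta_l=\arg(z-\xi_l)\in(0,\pi)$ increase with $l$. A branch of the argument of $q_0^p/\prod_l(z-\xi_l)$ is
\[ \frac1{k+1}\sum_{(k+2)\nmid l}\theta_l-\sum_{(k+2)\mid l}\theta_l. \]
The complete block of $k+2$ indices that ends at $l$ contributes a number in $[\theta_{l-k-2}-\theta_l,0]$, where $\theta_0=0$. So the complete blocks together contribute a number in $(-\pi,0]$. The remaining indices, at most $k+1$ of them, contribute a number in $[0,\pi)$. Thus the square root of this function has positive real part.

Put $H=|q_0|^p/|W|$; its logarithm is harmonic off $\Delta_{k+1}$. Lemma \ref{lem:elem} a) gives $\kappa^{-2}\le H/H(\ii)\le\kappa^2$. Together with (\ref{real}), this yields
\begin{equation}\label{H}
H(z)\ge\kappa^{-2}H(\ii),\qquad|\vartheta(t)|^2H(t)\le CH(\ii)(1+|t|)^{4+2m},\quad t\in\Delta_k.
\end{equation}
For $k=m$, $H$ is constant and (\ref{H}) is trivial.

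{\bf Fourth step.} Let $b=B_{k-1}+2$, let $c$ be the least integer $\ge A+4$, and take
\[ q(t)=q_0(t)\vartheta(t)^b(t+\ii)^c \]
in (\ref{key}). This is allowed when $\lfloor N_k/(k+2)\rfloor\ge mb+c$. By (\ref{H}),
\[ \frac{|q(t)|^p}{|W(t)|}(1+t^2)\le CH(\ii)|\vartheta(t)|^{B_{k-1}}(1+|t|)^{A'},\qquad t\in\Delta_k, \]
with $A'=6+2m+mb+2c$. Moreover $|\vartheta(z)|\ge y^m$, $|z-t|\ge y$ and $|z+\ii|\ge(1+|z|)/2$. Hence (\ref{key}), (\ref{hyp}) and (\ref{H}) give
\[ U_{k+1}(z)^p\le C\kappa^2y^{-p(mb+1)}(1+|z|)^{-pc}. \]
It follows that $U_{k+1}(z)\le Cy^{-mb-3}(1+|z|)^{4-c}$, so we may take $B_k=mb+3$. Since $N_{k-1}\ge N_k$, both requirements on the degrees are met once $N_k$ exceeds a number that depends only on $m$, $k$ and $A$. \fp

The last lemma concerns a single measure with unbounded support. Its first part is classical (see \cite{Sti} and \cite{Chi}).

\begin{lemma}\label{lem:det}
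Let $s$ be a positive measure with finite moments whose support has convex hull $\Delta=[0,\infty)$. Let $\Pi_n$ be the diagonal Pad\'e approximants of $\wh s$.
\begin{itemize}
\item[a)] $s$ is determinate on $\Delta$ if and only if $\Pi_n\to\wh s$ on $(-\infty,0)$.
\item[b)] If $s$ is determinate on $\Delta$, and $F>0$ is non-increasing on $\Delta$, finite on $(0,\infty)$ and $s$-integrable, then $Fs$ is determinate on $\Delta$.
\end{itemize}
\end{lemma}

\pf Fix $z<0$ and let $p_n$ be the $n$-th orthogonal polynomial of $s$. Recall that
\[ \epsilon_n(s):=\Pi_n(z)-\wh s(z)=\min_{\deg q\le n}\int\frac{q(t)^2}{q(z)^2}\frac{ds(t)}{t-z}, \]
the minimum being attained at $q=p_n$.

a) That determinacy implies convergence is Stieltjes' theorem. Conversely, assume convergence, and let $s'\ge0$ be a measure on $\Delta$ with the same moments. From $\epsilon_n(s')\ge0$ we get $|\wh{s'}(z)|\ge|\wh s(z)|$.

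The least zero $x_n$ of $p_n$ tends to $0$. Otherwise $\wh s$ would be holomorphic at $0\in\supp s$, by Montel's theorem. Put $q=p_n/(t-x_n)$. Orthogonality and Gauss quadrature give
\[ \int tq^2\,ds=x_n\int q^2\,ds\le x_ns(\Delta)q(x_n)^2\le x_ns(\Delta)q(z)^2. \]
The polynomial $(t-z)^{-1}\bigl(1-tq(t)^2/(zq(z)^2)\bigr)$ majorizes $(t-z)^{-1}$ on $\Delta$. Integrating it, we obtain $|\wh{s'}(z)|\le|\wh s(z)|+x_ns(\Delta)/z^2$. Thus $\wh{s'}=\wh s$ on $(-\infty,0)$, and $s'=s$.

b) We have $|p_n(t)|\le|p_n(z)|$ for $0\le t\le|z|$. Therefore, for $K\ge F(|z|)$,
\[ \epsilon_n(Fs)\le K\epsilon_n(s)+|z|^{-1}\int_{\{F>K\}}F\,ds. \]
Let $n\to\infty$, then $K\to\infty$, and use a). \fp

\section{Proof of the main results and some consequences}

\noindent{\bf Proof of Theorem \ref{teo:AT}.} For a regular system, apply Lemma \ref{lem:chain} to the chain (\ref{growth}). The factor $\wh s_{1,\lambda(0)}$ has no zeros in $\C\setminus\Delta_1$, so the bound follows.

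In general, $\mathcal L=\sum_kp_k\wh s_{1,k}$ is a locally uniform limit of the corresponding forms for the regular systems of Lemma \ref{lem:trunc}. By Hurwitz's theorem it suffices to show that $\mathcal L\not\equiv0$. We use induction on $m$, the case $m=0$ being trivial.

Put $\mathcal L_1=\sum_{k\ge1}p_k\wh s_{2,k}$. If $J$ is a compact interval interior to $\Delta_1$, then $\mathcal L(z)-\int_J(z-t)^{-1}\mathcal L_1(t)\,d\sigma_1(t)$ extends holomorphically across the interior of $J$. If $\mathcal L\equiv0$, the Stieltjes inversion formula shows that $\mathcal L_1$ vanishes at every point of $\supp\sigma_1$ interior to $\Delta_1$. There are infinitely many such points and none lies in $\Delta_2$. By the induction hypothesis $p_1=\cdots=p_m=0$, and then $p_0=0$, a contradiction. \fp

\noindent{\bf Proof of Theorem \ref{teo:perf}.} We argue as in \cite{FL2}. Suppose that $\mathcal A_\n$ changes sign at only $N<|\n_2|$ interior points of $\Delta_0$. Choose ${\bf k}\le\n_2$, componentwise, with $|{\bf k}|=N+1$. There is a non-trivial form $\mathcal L=\sum_jp_j\wh s^{\,2}_{1,j}$, with $\deg p_j<k_j$, that vanishes at those $N$ points. By Theorem \ref{teo:AT} these zeros are simple, and $\mathcal L$ has no others in the interior of $\Delta_0$. So $\mathcal L\mathcal A_\n$ has constant sign and finitely many zeros, which contradicts (\ref{orto}).

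Thus $\mathcal A_\n$ has at least $|\n_2|=|\n_1|-1$ sign changes, the largest number of zeros that Theorem \ref{teo:AT} allows. If some $a_{\n,k}$ had degree less than $n_{1,k}-1$, that theorem would allow one zero fewer. Finally, two linearly independent solutions would have a non-zero combination with a defective degree. \fp

\noindent{\bf Proof of Theorem \ref{teo:St}.} Each $s_k$ is locally finite, and $|\wh s_{1,k}|$ decreases along $\Delta_0$ as we move away from $\Delta_1$. Hence $s_k$ has finite moments. It is determinate on $\Delta_0$: this is automatic if $\Delta_0$ is bounded, and otherwise it follows from Lemma \ref{lem:det} b) after an affine change of variable.

Put $e_{\n,k}=\wh s_k-P_{\n,k}/Q_\n$. By Theorem \ref{teo:perf}, these functions are holomorphic in $\C\setminus\Delta_0$. Set $N^*(m)=\max_kN^*(k,0)$.

It suffices to prove convergence along a subsequence of any given subsequence of $\Lambda$. So we may assume that $\lambda$ is fixed and that each $d_k$ is either constant or tends to $\infty$. Write $j=\lambda(l)$. We shall find $C$ and $B$ such that, for all but finitely many $\n$,
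\begin{equation}\label{compare}
|e_{\n,j}(z)|\le C\kappa(z)^B\,|e_{\n,\lambda(0)}(z)|^{1/2},\qquad z\in\C\setminus\R.
\end{equation}
Below, $B$ may change from line to line.

{\bf Reduction to regular systems.} Take the systems of Lemma \ref{lem:trunc}. By Theorem \ref{teo:perf}, the linear equations for the monic $Q_\n$ have a unique solution. So, for fixed $\n$, the polynomials $Q_\n^{(r)}$ and $P^{(r)}_{\n,k}$ converge to $Q_\n$ and $P_{\n,k}$. It is therefore enough to prove (\ref{compare}) for the regular systems, with constants independent of large $r$.

The minors $D_I^{(r)}$ converge to $D_I$ in $\C\setminus\R$, and they have no zeros there. By Lemma \ref{lem:minor}, $D_I$ is not identically zero in the upper half plane. Hurwitz's theorem gives $D_I(\ii)\ne0$. By (\ref{ratio}), the numbers $|M^{(r)}_{k,i}(\ii)|$ remain bounded. So do the absolute moments of $\rho_0^{(r)}$. Choose the $a_k$ between the original intervals. Then the constants of Lemma \ref{lem:main} do not depend on $r$, and $|M^{(r)}_{k,i}|\le C\kappa$ by Lemma \ref{lem:elem} a). We drop the superscript $r$.

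{\bf Proof of (\ref{compare}).} Inequality (\ref{lower}) says that
\[ X_{i+1}^{i+1}\le\kappa\,U_{i+1}X_i^{i+1},\qquad0\le i\le m. \]
Since $\Psi_1=Q_\n e_{\n,\lambda(0)}$, it also gives $X_1^2\le\kappa\,|Q_\n|^2|e_{\n,\lambda(0)}|$. Suppose that $N_{k-1}\ge N^*(m)$. Then $U_1,\ldots,U_k\le C\kappa^B$ by Lemma \ref{lem:main}, and therefore
\begin{equation}\label{Xbound}
X_i+|\Psi_i|\le C\kappa^B|Q_\n|\,|e_{\n,\lambda(0)}|^{1/2},\qquad1\le i\le k.
\end{equation}
In case a) we have $N_l\ge n_j\ge N^*(m)$ and $E_{l+1,j}=0$. So (\ref{compare}) follows from (\ref{remainder}) and (\ref{Xbound}) with $k=l+1$.

In case b) we may assume that $n_j$ is constant. Let $k$ be the first index for which $d_k$ is constant. Then $1\le k\le l$, $N_k$ is constant, and $N_{k-1}\to\infty$. In view of (\ref{remainder}) and (\ref{Xbound}), it remains to show that $|E_{k,j}|\le C\kappa^BX_k$.

The original intervals $\Delta_{k-1}$ and $\Delta_k$ are closed and disjoint, so they lie at a positive distance. Lemma \ref{lem:main} with $A=N_k+2$, and Lemma \ref{lem:elem} b) with a fixed radius, give
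\[ U_k(t)\le C(1+|t|)^{-N_k-2},\qquad t\in\Delta_k, \]
for all but finitely many $\n$. For real $t$ and $\xi$ we have $|t-\xi|\le(1+|t|)\kappa(z)|z-\xi|$. Hence $X_k(t)\le((1+|t|)\kappa(z))^{N_k}X_k(z)$. Using $|\Psi_k|=U_kX_k$ and (\ref{mass}), we conclude that
\[ |E_{k,j}(z)|\le C\kappa^{N_k+1}X_k(z)\int\frac{|M_{k,j}(t)|}{1+t^2}\,d|\rho_k|(t)\le C\kappa^{N_k+1}X_k(z). \]
This proves (\ref{compare}).

{\bf The leading component.} Here we use the positivity of the quadrature coefficients, as in \cite{FIL}. Let $x_i$ be the zeros of $Q_\n$ and let $\ell_i$ be the fundamental Lagrange polynomials. Then $P_{\n,\lambda(0)}/Q_\n$ is the Cauchy transform of the measure
\[ \mu_\n=\sum_i\beta_i\delta_{x_i},\qquad\beta_i=\int\ell_i\,ds_{\lambda(0)}, \]
whose moments agree with those of $s_{\lambda(0)}$ up to order $|\n|-1$.

For a regular system, $\ell_i(W_1(x_i)\ell_i-W_1)$ is $Q_\n$ times a polynomial of degree $<|\n|$. By Lemma \ref{lem:second},
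\[ \beta_i=\int\ell_i^2\,\frac{W_1(x_i)}{W_1}\,ds_{\lambda(0)}. \]
So $\mu_\n$ has the sign of $s_{\lambda(0)}$. The zeros of $Q_\n$ are simple, so this property survives the limit $r\to\infty$. Consequently,
\begin{equation}\label{lead}
|e_{\n,\lambda(0)}(z)|\le2|s_{\lambda(0)}|(\Delta_0)/\operatorname{dist}(z,\Delta_0).
\end{equation}
By determinacy, $\mu_\n\to s_{\lambda(0)}$ weakly. Hence $e_{\n,\lambda(0)}\to0$ in $\C\setminus\Delta_0$.

Now (\ref{compare}) shows that $e_{\n,j}\to0$ in $\C\setminus\R$. By (\ref{compare}), (\ref{lead}) and Lemma \ref{lem:elem} b), the sequence $e_{\n,j}$ is locally bounded in all of $\C\setminus\Delta_0$. Vitali's theorem completes the proof. \fp

\noindent{\bf Proof of Corollary \ref{cor:rate}.} The function $e_{\n,j}\varphi^{|\n|+n_j}$ is holomorphic in $\overline\C\setminus\Delta_0$. By Theorem \ref{teo:St}, the $e_{\n,j}$ are uniformly bounded on each curve $|\varphi|=R>1$. Apply the maximum principle and let $R\to1$. \fp

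\noindent{\bf Proof of Theorem \ref{teo:sharp}.} For $\n=(n,0,\ldots,0)$, the fraction $P_{\n,0}/Q_\n$ is the diagonal Pad\'e approximant of $\wh\sigma_0$. So (i) follows from Lemma \ref{lem:det} a).

For (ii), let $\phi$ map the exterior of $[1,2]$ conformally onto $\{|w|>1\}$, with $\phi(\infty)=\infty$. Fix a non-real $z_0$ with $|\phi(z_0)|<|\phi(0)|$. For a positive measure $\mu$ on $[0,2]$, let $K_n(\mu;\cdot)$ be the polynomial of degree $\le n$ such that $\int qK_n\,d\mu=q(0)$ whenever $\deg q\le n$. It depends continuously on the moments of $\mu$.

Let $\mu$ be Lebesgue measure on $[1,2]$ plus finitely many masses in $(0,1)$, and let $\eta>0$. We claim that
\begin{equation}\label{kernel}
K_n(\mu+\eta\delta_0;z_0)\to0.
\end{equation}
Indeed, $0<K_n(0)\le1/\eta$, and $q_n=K_n/K_n(0)$ minimizes $\int q^2d\mu$ subject to $\deg q\le n$ and $q(0)=1$. Compare it with a Chebyshev polynomial of $[1,2]$ multiplied by a fixed polynomial that vanishes at the mass points. This gives $\int_1^2q_n^2\,dx\le C|\phi(0)|^{-2n}$. By the inequalities of Nikolskii and Bernstein-Walsh, $|q_n(z_0)|\le Cn|\phi(z_0)/\phi(0)|^n$, and (\ref{kernel}) follows.

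Starting from Lebesgue measure $\mu_0$ on $[1,2]$, we build measures $\mu_l=\mu_{l-1}+\eta_l\delta_{x_l}$ and degrees $n_1<n_2<\cdots$ such that
\[ |K_{n_i}(\mu_l;z_0)|<4^{-i},\qquad i\le l. \]
First take $\eta_l\le2^{-l}$ so small that the earlier inequalities persist for every $x_l\in[0,1]$. Then choose $n_l$, by (\ref{kernel}), so that the new inequality holds with $x_l=0$. Finally move $x_l$ to a point of $(0,1/l)$ so close to $0$ that it still holds. The limit measure $\mu$ has no mass at $0$, and $|K_{n_l}(\mu;z_0)|\le4^{-l}$ for all $l$.

Let $d\sigma_0=x\,d\mu$. For $\n=(n,0)$, the denominator is the $n$-th orthogonal polynomial of $\sigma_0$, and we normalize it as $Q_\n=K_n(\mu;\cdot)$. The function $\Psi_1=\wh{Q_\n\sigma_0}$ has constant sign on $(-\infty,0)$, and it tends to $-\int K_n\,d\mu=-1$ as $t\uparrow0$. Choose $t_l\uparrow0$ in $[-1,0)$ such that $|\Psi_1(t_l)|\ge1/2$ for $n=n_l$. Put $\sigma_1=\sum_l2^{-l}\delta_{t_l}$. Condition (\ref{exist}) holds because $\int x^{-1}d\sigma_0<\infty$.

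With $\Psi_2=\wh{\Psi_1\sigma_1}$, Fubini's theorem gives
\[ e_{\n,1}=\wh\sigma_1\,e_{\n,0}-\Psi_2/Q_\n. \]
The first term tends to zero at $z_0$, by Markov's theorem. For $n=n_l$ we have $|\Psi_2(z_0)|\ge|\im\Psi_2(z_0)|\ge c\,2^{-l}$ with $c>0$ independent of $l$, while $|Q_\n(z_0)|\le4^{-l}$. Hence $|e_{\n,1}(z_0)|\to\infty$ along these indices. \fp

\begin{rem}\label{rem:ind}
Determinacy was not used in (\ref{compare}) or (\ref{lead}). Suppose that $\Delta_1$ is bounded and disjoint from $\Delta_0$. By Lemma \ref{lem:second} and Hurwitz's theorem, $e_{\n,\lambda(0)}$ has at least $|\n|-\max_kn_k$ zeros in $\Delta_1$. If this number tends to $\infty$, then (\ref{lead}) forces $e_{\n,\lambda(0)}\to0$. For such sequences Theorem \ref{teo:St} holds without determinacy. This covers the convergence statement in case a) of \cite[Corollary 1.2]{FL2}. Cases b) and c) of that corollary are contained in Theorem \ref{teo:St} whenever $\sigma_0$ is determinate on $\Delta_0$, which is always so in case b).
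\end{rem}

\begin{rem}
By Theorem \ref{teo:sharp} (ii), one cannot take $N^*(1)=0$. We have not determined the least admissible value of $N^*(m)$, and we do not know whether it equals $1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFF} A. Branquinho, U. Fidalgo Prieto and A. Foulqui\'e Moreno, An extension of Markov's theorem, Proc. Amer. Math. Soc. 142 (2014), 3491--3503.

\bibitem{BL} J. Bustamante and G. L\'opez Lagomasino, Hermite-Pad\'e approximation for Nikishin systems of analytic functions, Mat. Sb. 183:11 (1992), 117--138.

\bibitem{Chi} T. S. Chihara, On indeterminate Hamburger moment problems, Pacific J. Math. 27 (1968), 475--484.

\bibitem{DS} K. Driver and H. Stahl, Normality in Nikishin systems, Indag. Math. (N.S.) 5 (1994), 161--187.

\bibitem{FIL} U. Fidalgo Prieto, J. Ill\'an and G. L\'opez Lagomasino, Hermite-Pad\'e approximation and simultaneous quadrature formulas, J. Approx. Theory 126 (2004), 171--197.

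\bibitem{FL1} U. Fidalgo Prieto and G. L\'opez Lagomasino, Nikishin systems are perfect, Constr. Approx. 34 (2011), 297--356; arXiv:1001.0554.

\bibitem{FL2} U. Fidalgo Prieto and G. L\'opez Lagomasino, Nikishin systems are perfect. Case of unbounded and touching supports, J. Approx. Theory 163 (2011), 779--811; arXiv:1009.1922.

\bibitem{GRS} A. A. Gonchar, E. A. Rakhmanov and V. N. Sorokin, Hermite-Pad\'e approximants for systems of Markov-type functions, Sb. Math. 188 (1997), 671--696.

\bibitem{Koz} R. Kozhan, Perfectness of partial Christoffel transforms of Nikishin systems, arXiv:2611.01395.

\bibitem{Mah} K. Mahler, Perfect systems, Compositio Math. 19 (1968), 95--166.

\bibitem{MV} E. Mukhin and A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004), 111--163.

\bibitem{Nik} E. M. Nikishin, On simultaneous Pad\'e approximants, Mat. Sb. 113 (1980), 499--519.

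\bibitem{Sti} T. J. Stieltjes, Recherches sur les fractions continues, Ann. Fac. Sci. Toulouse 8 (1894), J1--J122; 9 (1895), A1--A47.

\end{thebibliography}

\end{document}
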